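\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{cl}{Claim}
\newtheorem*{cor}{Corollary}
\renewcommand{\qedsymbol}{$\diamondsuit$}
\newcommand{\D}{\mathbb D}
\newcommand{\Sp}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Universal bounds for maximal metrics]{Universal bounds for the first conformal eigenvalue and its maximal metrics on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petrides proved that, on a closed surface other than the sphere, the first conformal eigenvalue $\Lambda_1$ exceeds $8\pi$ and is attained by a metric which is smooth away from conical points. We make both assertions quantitative, with constants depending neither on the conformal class nor on the topology. For a hyperbolic surface of systole $\ell$, we prove $\Lambda_1\ge 8\pi+c\,\ell^{-1}\sinh^2(\ell/4)$. We then prove a Schwarz lemma: on every embedded disc, a maximal metric with $\lambda_1=1$ is at most $C$ times the Poincar\'e metric. The best constant tends to $8$ as $\Lambda_1\to8\pi$. The key step is that only the sphere carries an extremal metric with an almost round cap larger than a hemisphere.
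\end{abstract}

\maketitle

Throughout, $\Sigma$ is a closed connected surface, orientable or not. We write $\lambda_1(g)$ for the lowest nonzero eigenvalue of $\Delta_g=-\operatorname{div}_g\nabla$, and
$$\Lambda_1(\Sigma,[g])=\sup_{\tilde g\in[g]}\lambda_1(\tilde g)\Vol_{\tilde g}(\Sigma).$$
On the sphere this number is $8\pi$ (Hersch \cite{He}). Our starting point is the main theorem of Petrides \cite[Theorem 1]{P1}: on any other surface $\Lambda_1(\Sigma,[g])>8\pi$, and the supremum is reached by a metric $\tilde g$ with at most finitely many conical singularities. This metric satisfies
\begin{equation}\label{ext}
\lambda_1(\tilde g)\,\tilde g=|d\Phi|_g^2\,g
\end{equation}
for a smooth harmonic map $\Phi:\Sigma\to\Sp^n$ whose components are first eigenfunctions of $\tilde g$. We call \emph{extremal} any metric of this form, and \emph{maximal} one which moreover realizes $\Lambda_1(\Sigma,[g])$. By Karpukhin and Stern \cite{KS}, every maximizer has this form.

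\medskip
Existence now has several other proofs \cite{NS,KNPP,KS,Vi}, and maximizers among all metrics exist on every closed surface \cite{P2,KPS}. Kokarev \cite{Ko} proved compactness of extremal metrics, stability is studied in \cite{KNPS}, and Karpukhin and Medvedev \cite{KM} computed the limits of $\Lambda_1$ along degenerating classes. More explicit information is available on tori \cite{Mo,Ka,Sy}. On a general surface, these results give neither a size for the gap $\Lambda_1-8\pi$ nor a bound on maximal metrics which survives when the class degenerates or the genus grows. We provide both.

\medskip
Let $\zeta$ be a conformal chart from an open subset of $\Sigma$ onto the unit disc $\D$, and let $p=\zeta^{-1}(0)$. There is a unique harmonic function $h:\Sigma\setminus\{p\}\to\mathbb C$ with an expansion
\begin{equation}\label{h}
h=\zeta^{-1}+\sum_{m\ge1}\left(a_m\zeta^m+b_m\bar\zeta^m\right).
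\end{equation}
Put $\beta_\zeta=-b_1$ and $\beta(\Sigma,[g])=\sup_\zeta\beta_\zeta$. We shall see that this conformal invariant lies in $[0,1]$ and vanishes only for the sphere. On an orientable surface, $\beta_\zeta/\pi$ is the Bergman kernel at $p$.

\begin{theo}\label{t1}
There is an absolute constant $c>0$ such that, for every $\Sigma$ and every conformal class,
\begin{equation}\label{main1}
\Lambda_1(\Sigma,[g])\ge8\pi+c\,\beta(\Sigma,[g]).
\end{equation}
If $g$ is hyperbolic and its shortest closed geodesic has length $\ell$, then
\begin{equation}\label{main2}
\Lambda_1(\Sigma,[g])\ge8\pi+c\,\frac{\sinh^2(\ell/4)}{\ell}
\quad\text{and}\quad
\Lambda_1(\Sigma,[g])\ge\frac{8\pi}{e}\,\frac{\sinh^2(\ell/4)}{\ell}.
\end{equation}
\end{theo}

So the gap is at least of order $\ell$ for small $\ell$ and of order $e^{\ell/2}/\ell$ for large $\ell$, whatever the genus. The hyperbolic metric itself gives no such bound: along cyclic covers, $\lambda_1\Vol$ tends to $0$ while the systole does not decrease.

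The linear order at $0$ is optimal (section \ref{s14}). Exponential growth is also the right behaviour. Indeed $\Lambda_1\le4\pi(\gamma+3)$ in genus $\gamma$ \cite{YY}, so the surfaces of Buser and Sarnak \cite{BS} have $\ell\to\infty$ and $\Lambda_1\le Ce^{3\ell/4}$. We do not know the best exponent. Any exponent above $1/2$ would improve the leading term of the classical area bound $\ell\le2\log\gamma+O(1)$. Since $\Lambda_1$ is at most $8\pi$ times the gonality, \eqref{main2} is a spectral counterpart of the theorem of Hwang and To \cite{HT}, which bounds the injectivity radius in terms of the gonality.

\medskip
We turn to regularity. A \emph{disc} in $\Sigma$ is an open set $D$ conformally equivalent to $\D$, and $g_D$ is its complete conformal metric of curvature $-1$.

\begin{theo}\label{t2}
Assume that $\Sigma$ is not a sphere.

\emph{(i)} There is an absolute constant $C$ such that every extremal metric $\tilde g$ satisfies, on every disc $D\subset\Sigma$,
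\begin{equation}\label{schwarz}
\lambda_1(\tilde g)\,\tilde g\le C\,g_D.
\end{equation}

Moreover, for each $\eta>0$ there is $\delta>0$, depending only on $\eta$, such that the following holds for maximal metrics.

\emph{(ii)} If $\Lambda_1(\Sigma,[g])\le8\pi+\delta$, one can take $C=8+\eta$. The number $8$ is optimal.

\emph{(iii)} If $\Lambda_1(\Sigma,[g])\ge1/\delta$, one can take $C=2+\eta$.
\end{theo}

On the sphere, \eqref{schwarz} fails because of the M\"obius group. Elsewhere it holds with no gap assumption, although $\Lambda_1$ can be arbitrarily close to $8\pi$ \cite{Gi,P1}. By contrast, the non-concentration estimates of \cite{Ko,P1} use a fixed gap and a fixed surface. We expect that $C=8$ works for all maximal metrics, but we have not proved this between the two ranges (ii) and (iii).

\begin{cor}
Let $g$ be hyperbolic, with injectivity radius $i(x)$ at $x$. If $\tilde g\in[g]$ is extremal and $\lambda_1(\tilde g)\tilde g=\rho g$, then $|\nabla^m\rho|_g(x)\le C_m\min(1,i(x))^{-m-2}$ for all $m\ge0$, where $C_m$ depends only on $m$.
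\end{cor}

Theorem \ref{t2} rests on a local rigidity statement.

\begin{theo}\label{t3}
For every $\theta\in(\pi/2,\pi)$ there is $\eps>0$ with the following property. Let $\tilde g$ be an extremal metric on some $\Sigma$, with $\lambda_1(\tilde g)=2$. Assume that a spherical cap of radius $\theta$ has a conformal embedding $\iota$ into $\Sigma$ with
$$(1-\eps)g_{\Sp^2}\le\iota^*\tilde g\le(1+\eps)g_{\Sp^2}.$$
Then $(\Sigma,\tilde g)$ is the round sphere. This fails for every $\theta<\pi/2$.
\end{theo}

Section \ref{s1} proves theorem \ref{t1}. For large $\ell$ we read $\lambda_1$ off the second variation of a Moser--Trudinger type functional, as in \cite{P1}. We use its dual form \cite{CLMP} and impose an upper bound on the density, a device also found in \cite{NS}. For \eqref{main1} we compose $h$ with a stereographic projection. Such maps, and the role of the Bergman kernel in their energy, appear in the work of Malchiodi, Rupflin and Sharp \cite{MRS} and of Rupflin \cite{Ru}, who use them to exclude one-bubble concentration on a fixed surface of positive genus. Theorem \ref{t3} is proved in section \ref{s2}, and theorem \ref{t2} in section \ref{s3}.

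\medskip\noindent\textbf{Conventions.}
We regard $|du|^2$ and $\Delta u$ as densities, so that they depend only on the conformal class. In a chart we identify densities with functions. We write $\D_s=\{|z|<s\}$, $dA$ for the area of the unit sphere, and
$$\Psi(y)=\frac{(2y,|y|^2-1)}{1+|y|^2}\in\Sp^2,\qquad\rho_0=|d\Psi|^2=\frac{8}{(1+|y|^2)^2}\qquad(y\in\mathbb C).$$

For a smooth density $\mu\ge0$, $\mu\not\equiv0$, let $Q_\mu(u)=\int|du|^2-\int u^2\mu$. We say that $\mu$ has \emph{index one} if $Q_\mu$ is negative definite on no $2$-plane. Equivalently,
\begin{equation}\label{poinc}
\inf_{t\in\mathbb R}\int(u-t)^2\mu\le\int|du|^2\quad\text{for all }u.
\end{equation}
Then $\int\mu\le\Lambda_1(\Sigma,[g])$, as one sees by adding to $\mu$ a small multiple of $dv_g$. The density $|d\Phi|^2$ in \eqref{ext} has index one.

Let $F$ be a smooth map between surfaces, with singular values $s_1,s_2$. Its \emph{defect} is the density $\df(F)=(s_1-s_2)^2=|dF|^2-2|\operatorname{Jac}F|$. For a trace-free symmetric tensor $S$ on the target,
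\begin{equation}\label{tf}
|\tr F^*S|\le|S|\,|s_1^2-s_2^2|\le\sqrt2\,|S|\,|dF|\df(F)^{1/2}.
\end{equation}
If $F$ is onto and $dv$ is the area of the target, the area formula gives
\begin{equation}\label{area}
F_*|dF|^2-2\,dv\ge F_*\df(F)\ge0.
\end{equation}
The first inequality is an equality on the set of points with a single preimage.

\section{The quantitative rigidity result}\label{s1}

In this section, $c$ and $C$ denote positive absolute constants.

\subsection{A free energy on bounded densities}

\begin{cl}\label{large}
The second inequality in \eqref{main2} holds.
\end{cl}

\begin{proof}
Open balls of radius $\ell/2$ are embedded and have area $V=4\pi\sinh^2(\ell/4)$. Put $M=2/\ell$ and fix $0<m<MV/e$. Let $Gf$ be the solution with zero mean of $\Delta_gu=f-\bar f$, where $\bar f$ is the mean of $f$. We minimize
$$\mathcal F(f)=\int f\log f\,dv_g-\frac12\int f\,Gf\,dv_g$$
among functions with $0\le f\le M$ and $\int f\,dv_g=m$. This set is nonempty and weakly compact in $L^2$. The first term is convex and continuous on it, and $G$ is compact. So a minimizer $f$ exists.

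Let $u=Gf$. The second term of $\mathcal F$ is concave, hence lies below its linearization at $f$. Therefore $f$ also minimizes the strictly convex functional $k\mapsto\int(k\log k-ku)\,dv_g$ on the same set. This gives $f=\min(M,e^{u+t})$ for some constant $t$.

Let $x_0$ be a maximum point of $u$, and suppose that $e^{u(x_0)+t}\ge M$. Then $f\ge Me^{u-u(x_0)}$ everywhere. Since $\Delta_gu\le M$, the mean $\bar u(s)$ of $u$ on the circle of radius $s<\ell/2$ about $x_0$ satisfies
$$-\bar u'(s)\sinh s\le M(\cosh s-1)\le M\sinh s.$$
Hence $\bar u(s)\ge u(x_0)-1$. Jensen's inequality on each circle gives $m\ge MV/e$, a contradiction.

Thus $f=e^{u+t}<M$, and $f$ is smooth by elliptic regularity. The pointwise constraints are inactive, so the second variation gives
$$\int\varphi^2f^{-1}\,dv_g\ge\int\varphi\,G\varphi\,dv_g$$
for all smooth $\varphi$ with zero mean. Take $\varphi=f\phi$, where $\phi$ is a first eigenfunction of the metric $fg$. Then $G\varphi=\phi/\lambda_1(fg)$ up to a constant, and we get $\lambda_1(fg)\ge1$. The area of $fg$ is $m$, and we let $m\to MV/e$.
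\end{proof}

\subsection{Harmonic functions with one pole}

\begin{cl}\label{total}
There is a smooth real density $\mathfrak b$ on $\Sigma$ whose value at the centre of any chart $\zeta$ is $\beta_\zeta$. It satisfies $\int_\Sigma\mathfrak b=\frac\pi2(2-\chi(\Sigma))$.
\end{cl}

\begin{proof}
This is the curvature formula for the Robin function; compare \cite{Ok}. Let $g$ have area one, and let $\mathcal G$ be its symmetric Green function. In a chart, write $dv_g=\omega$ and
$$\mathcal G(x,y)=-\frac1{2\pi}\log|x-y|+H(x,y).$$
Then $H$ is smooth and symmetric, and $\Delta_xH=-\omega(x)$. With complex derivatives, $h=4\pi\partial_y\mathcal G(\cdot,0)$ up to a constant. So $\beta_\zeta$ is the value at $0$ of
$$\mathfrak b(x)=-4\pi(\partial_{\bar x}\partial_yH)(x,x),$$
which is real by symmetry. Under a change of chart $x'$, the function $H(x,x)$ increases by $\frac1{2\pi}\log(|dx'|/|dx|)$. Hence $e^{-4\pi H(x,x)}|dx|^2$ is a metric on $\Sigma$. Its curvature density is $-2\pi\Delta[H(x,x)]=4\pi\omega-4\mathfrak b$. Thus $\mathfrak b$ is a global density, and the Gauss--Bonnet formula gives its integral.
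\end{proof}

Fix a chart $\zeta$. We write $\beta=\beta_\zeta$ and $w=1/\zeta$. For $t>1$, let $\Sigma_t$ be the complement of $\{|\zeta|<1/t\}$.

\begin{cl}\label{pole}
We have $\sum m(|a_m|^2+|b_m|^2)\le1$. The measure $\tau=h_*|dh|^2-2\,dy$ on $\mathbb C$, where $dy$ is Lebesgue measure, satisfies
$$\tau\ge h_*\df(h),\qquad\tau(\mathbb C)=4\pi\beta,\qquad\tau(\{|y|>t\})\le C\beta t^{-2}\quad(t>0).$$
Finally, $|h_{\bar\zeta}|^2\le C\beta$ for $|\zeta|\le c$.
\end{cl}

\begin{proof}
Green's formula and \eqref{h} give
\begin{equation}\label{green}
\int_{\Sigma_t}|dh|^2=2\pi\Big(t^2-\sum_{m\ge1}m(|a_m|^2+|b_m|^2)t^{-2m}\Big).
\end{equation}
Letting $t\to1$ proves the first assertion. Together with the maximum principle, it gives
\begin{equation}\label{close}
|h-w|\le\frac C{|w|},\quad|dh-dw|\le\frac C{|w|^2}\quad(|w|\ge2),\qquad\sup_{\Sigma_t}|h|\le Ct\quad(t\ge2).
\end{equation}

As a map to the Riemann sphere, $h$ is smooth, and $\infty$ is a regular value with one preimage. Its degree modulo $2$ is therefore $1$. So it is onto, and \eqref{area} applies. For large $t$, the curve $h(\partial\Sigma_t)$ bounds a domain whose preimage is $\Sigma_t$. By \eqref{h}, this domain has area $\pi t^2-2\pi\beta+o(1)$. Comparing with \eqref{green}, we find $\tau(\mathbb C)=4\pi\beta$.

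By \eqref{close}, there is an absolute $R$ such that, on $\{|w|\ge R\}$, the map $h$ is injective and $|h_{\bar\zeta}|\le|h_\zeta|$. There $\df(h)=4|h_{\bar\zeta}|^2$, so $\int_{|\zeta|<1/R}|h_{\bar\zeta}|^2\le\pi\beta$. As $h_{\bar\zeta}$ is antiholomorphic, $|h_{\bar\zeta}|^2\le C\beta$ for $|\zeta|\le1/(2R)$.

If $t$ exceeds an absolute constant, each $y$ with $|y|>t$ has a single preimage, which lies in $\{|\zeta|\le2/t\}$. The tail estimate then follows from the equality case of \eqref{area}. For the remaining $t$ it follows from $\tau(\mathbb C)=4\pi\beta$.
\end{proof}

In particular $0\le\beta_\zeta\le1$. By claim \ref{total}, $\beta(\Sigma,[g])=0$ exactly when $\chi(\Sigma)=2$.

\subsection{Construction of a test metric}

For small $r>0$, consider the smooth map $\Phi=\Psi(rh):\Sigma\to\Sp^2$ and the density
$$\mu=|d\Phi|^2=\frac{4r^2|dh|^2}{(1+r^2|h|^2)^2}.$$
Let $\|\cdot\|$ be the norm of $L^2(\mu)$. Define $T$ almost everywhere by $\Delta\Phi=(\Phi+T)\mu$. The next claim says that $\|T\|^2$ is much smaller than the excess of energy, however small $\beta$ is.

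\begin{cl}\label{tension}
For $r\le c$, we have $12\beta r^2\le\int\mu-8\pi\le16\pi\beta r^2$ and $\|T\|^2\le C\beta r^3$.
\end{cl}

\begin{proof}
For every $r>0$,
\begin{equation}\label{excess}
\int\mu-8\pi=\int\frac{4r^2}{(1+r^2|y|^2)^2}\,d\tau(y).
\end{equation}
This lies between $r^2\tau(\{|y|\le1/r\})\ge r^2\beta(4\pi-Cr^2)$ and $16\pi\beta r^2$.

Since $h$ is harmonic and $-4\Psi_{y\bar y}=\rho_0\Psi$, the chain rule gives
$$T\mu=-2r^2\re\big(\Psi_{yy}(rh)\,\tr h^*(dy^2)\big).$$
We have $|\Psi_{yy}|\le C|y|(1+|y|^2)^{-2}$. So \eqref{tf} yields $|T|^2\mu\le Cr^2\min(1,r^2|h|^2)\df(h)$. We integrate, treating $|h|\le r^{-1/2}$ and $|h|>r^{-1/2}$ separately. By claim \ref{pole}, each part contributes at most $C\beta r^3$.
\end{proof}

\begin{cl}\label{gap}
For $r\le c$, every $v\in H^1(\Sigma)$ orthogonal in $L^2(\mu)$ to $1,\Phi^1,\Phi^2,\Phi^3$ satisfies $Q_\mu(v)\ge\|v\|^2$.
\end{cl}

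\begin{proof}
Otherwise there is a sequence of surfaces and charts, with $r\to0$, and there are functions $v$ satisfying the orthogonality conditions with $\|v\|=1$ and $\int|dv|^2\le2$.

Let $R$ be a large absolute constant. Through $\Psi(rw)$, identify $\{|w|\ge R\}$ with the complement of a shrinking cap in $\Sp^2$. By \eqref{close}, on this set $\mu=2(1+O(|w|^{-2}))\,dA\ge dA$, and $\Phi$ differs from the identity by $O(r)$. Extend $v$ to the cap by inversion in $\{|w|=R\}$. The extensions are bounded in $H^1(\Sp^2)$. A subsequence converges weakly in $H^1$ and strongly in $L^2$ to some $v_\infty$. Lower semicontinuity away from the centre of the cap gives $\int|dv_\infty|^2\le2$.

We check that nothing is lost on $\Sigma_R$. If $f$ is supported in $\Sigma_{2R}$, then $\Delta|h|^2=-2|dh|^2$ and \eqref{close} give
$$\int f^2|dh|^2=-\int f\,\langle df,d|h|^2\rangle\le C\int|f|\,|df|\,|dh|.$$
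Hence $\int f^2|dh|^2\le C\int|df|^2$. Apply this to $v$ times a cutoff equal to $1$ on $\Sigma_R$:
$$\int_{\Sigma_R}v^2\mu\le Cr^2\int|dv|^2+C\int_{R\le|w|\le2R}v^2\,dA\longrightarrow0.$$
So $2\int v_\infty^2\,dA=1$, and $v_\infty$ is orthogonal to the spherical harmonics of degrees $0$ and $1$. Thus $\int|dv_\infty|^2\ge6\int v_\infty^2\,dA=3$, a contradiction.
\end{proof}

\begin{proof}[Proof of \eqref{main1}]
Let $\eta=\|T\|$ and $A_{ij}=Q_\mu(\Phi^i,\Phi^j)=\int\Phi^iT^j\mu$. This matrix is symmetric and of size $O(\eta)$. It is trace-free because $|\Phi|=1$ and $\mu=|d\Phi|^2$.

Let $K$ be an absolute constant, chosen below, and take $r$ so small that $K\eta\le1$. Since $\Phi_*\mu\ge2\,dA$, every quadratic form $B$ on $\mathbb R^3$ satisfies $\int B(\Phi)^2\mu\ge c|B|^2$. So there is a quadratic form $B$ with
$$\int B(\Phi)\Phi^i\Phi^j\mu=A_{ij}-K\eta^2\delta_{ij},\qquad|B(\Phi)|\le C_1\eta.$$
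Put $\mu'=(1+B(\Phi))\mu$. For $a\in\mathbb R^3$ and $v$ as in claim \ref{gap},
$$Q_{\mu'}(a\cdot\Phi+v)\ge K\eta^2|a|^2-C_2\eta|a|\,\|v\|+(1-C_1\eta)\|v\|^2.$$
The constants $C_1,C_2$ do not depend on $K$. Choose $K=C_2^2$, and $r$ so small that $C_1\eta\le1/2$. Then $\mu'\ge0$, and $Q_{\mu'}\ge0$ on a hyperplane. Hence $\mu'$ has index one. Taking the trace in the definition of $B$, we obtain
$$\Lambda_1(\Sigma,[g])\ge\int\mu'=\int\mu-3K\eta^2\ge8\pi+\beta r^2(12-Cr).$$
We fix $r$ to be a small absolute constant and take the supremum over $\zeta$.
\end{proof}

\subsection{The bound in terms of the systole}\label{s14}

Let $g$ be hyperbolic. The ball $D$ of radius $i(x)$ about $x$ has $g_D=\coth^2(i(x)/2)\,g$ at $x$. Using a chart of $D$ centred at each $x$, we deduce from claim \ref{total} that
$$2\pi(2-\chi)\le\beta(\Sigma,[g])\int_\Sigma\coth^2(i/2)\,dv_g.$$

The last integral is at most $C|\chi|(1+1/\ell)$. It suffices to check this when $\Sigma$ is orientable, because passing to the orientable double cover at most doubles $i$ and does not decrease $\ell$. By \cite[Theorem 4.1.6]{Bu}, the set $\{\sinh i\le1\}$ lies in the collars of at most $\frac32|\chi|$ closed geodesics. At a point of this set at distance $s$ from the corresponding geodesic, of length $l$, one has $\sinh i=\sinh(l/2)\cosh s$. So each collar contributes at most
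$$C\int_{\mathbb R}\frac{l\cosh s\,ds}{\sinh^2(l/2)\cosh^2s}\le\frac Cl.$$
The rest of the surface contributes at most $C|\chi|$.

Therefore $\beta(\Sigma,[g])\ge c\min(\ell,1)$. If $\sinh^2(\ell/4)/\ell\le2e$, then $\ell$ is bounded, and the first inequality in \eqref{main2} follows from \eqref{main1}. Otherwise it follows from claim \ref{large}, with $c=4\pi/e$. Theorem \ref{t1} is proved.

\medskip
To see that the order $\ell$ is optimal, we keep track of the errors in the proof of \cite[Theorem 3]{P1}. Glue a surface of genus $\gamma$ from pairs of pants whose cuffs all have small length $\ell$. Choose $\gamma$ cuffs with connected planar complement. Their collars are conformal to $(0,L)\times\Sp^1$ with $L\ge c/\ell$. Let $\mu$ be a positive density of index one, and cut each of these collars into six cylinders of equal length. The trapezoidal functions on the first three and on the last three have energy $24\pi/L$, and $Q_\mu$ is not negative on both. So the second or the fifth cylinder has mass at most $24\pi/L$.

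Let $\xi$ equal $1$ outside these light cylinders and decrease linearly to $0$ at their middle circles. Embed the complement of the circles conformally in $\Sp^2$ by a map $F$ with $\int\xi F\mu=0$ \cite{He}. Then \eqref{poinc} gives $\int\xi^2\mu\le8\pi+\int|d\xi|^2$. Hence $\Lambda_1\le8\pi+C\gamma\ell$.

\section{Extremal metrics with an almost round cap}\label{s2}

\subsection{Two local facts}

Let $\Phi$ be a harmonic map from a planar disc to $\Sp^n$, and let $\rho=|d\Phi|^2$.

First, a bound on $\rho$ gives interior bounds on all derivatives of $\Phi$ and $\rho$, independently of $n$. Indeed, $\phi=a\cdot\Phi$ solves $\Delta\phi=\rho\phi$ with $|\phi|\le1$ for every unit vector $a$. The resulting $C^{1,\alpha}$ bound is uniform in $a$. It therefore bounds $\Phi$ in $C^{1,\alpha}$ and $\rho$ in $C^{0,\alpha}$, and one iterates with Schauder estimates.

Second, where $\rho>0$, define $\mathcal E$ by
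\begin{equation}\label{system}
\Phi_{z\bar z}=-\frac\rho4\Phi,\qquad\Phi_{zz}=(\log\rho)_z\Phi_z+\mathcal E.
\end{equation}
Differentiating $\rho=4|\Phi_z|^2$ gives $\rho_z=4\Phi_{zz}\cdot\Phi_{\bar z}$ and $\rho_{z\bar z}=4|\Phi_{zz}|^2-\rho^2/4$. Hence
\begin{equation}\label{bochner}
\rho-\Delta\log\rho=16|\mathcal E|^2/\rho.
\end{equation}
The Hopf differential $q=\Phi_z\cdot\Phi_z=-\mathcal E\cdot\Phi$ is holomorphic.

\subsection{Reduction to maps into $\Sp^2$}

To prove theorem \ref{t3}, consider a sequence of metrics satisfying its hypotheses, with $\theta$ fixed and $\eps\to0$. Let $\Phi_j:\Sigma_j\to\Sp^{n_j}$ be the harmonic maps, with $n_j\ge2$, and let $\mu_j=|d\Phi_j|^2$. It suffices to show that, along a subsequence, $\Phi_j$ is a conformal diffeomorphism onto a great $2$-sphere. We pass to subsequences freely, and constants may depend on $\theta$.

In stereographic coordinates, each $\Sigma_j$ contains a fixed disc $\overline{\D}_R$ with $R>1$. By the first local fact, we may assume that $\mu_j\to\rho_0$ in $C^2(\overline{\D}_R)$. By \eqref{bochner}, $\mathcal E_j$ and $q_j$ tend to $0$ uniformly. After an isometry of $\Sp^{n_j}$, the $1$-jet of $\Phi_j$ at $0$ lies in $\mathbb R^3$ and tends to that of $\Psi$. Write $\Phi_j=(\Phi_j',\Phi_j'')$ with $\Phi_j'\in\mathbb R^3$. Since $\Psi$ solves \eqref{system} with $\rho=\rho_0$ and $\mathcal E=0$, Gronwall's lemma along rays gives
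\begin{equation}\label{c1}
\Phi_j'\to\Psi,\qquad\Phi_j''\to0\qquad\text{in }C^1(\overline{\D}_R).
\end{equation}

Fix $1<a<b<R$. Let $k=(b^2-1)/(b^2+1)>0$ and $K=\Psi(\overline{\D}_b)=\{x_3\le k\}\subset\Sp^2$.

\begin{cl}\label{maxp}
For large $j$, we have $\Phi_j^3>k$ outside $\D_R$. Moreover, every solution of $\Delta\phi=\phi\mu_j$ on $\Sigma_j$ satisfies $\sup_{\Sigma_j}|\phi|\le C\sup_{\D_b}|\phi|$.
\end{cl}

\begin{proof}
The cap $\Psi(\D_a)$ is larger than a hemisphere, so $Q_{\mu_j}$ is negative on some function supported in $\D_a$. As $\mu_j$ has index one, $Q_{\mu_j}\ge0$ on functions vanishing on $\D_a$.

Let $s\in\{b,R\}$, and let $\phi$ be a solution with $\phi\ge0$ on $\partial\D_s$. Define $f=\max(-\phi,0)$ outside $\D_s$ and $f=0$ on $\D_s$. Then $Q_{\mu_j}(f)=0$. So $f$ minimizes $Q_{\mu_j}$ among functions vanishing on $\D_a$, and solves the equation on the connected set $\Sigma_j\setminus\overline{\D}_a$. There it is nonnegative and superharmonic, and it vanishes on an annulus. Hence $f=0$, that is, $\phi\ge0$ outside $\D_s$.

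Let $m_j=\min_{\partial\D_R}\Phi_j^3$, which exceeds $k$ for large $j$. For $x\notin\D_R$, apply this principle to $\Phi_j^3-m_j\,\Phi_j(x)\cdot\Phi_j$ and evaluate at $x$. We get $\Phi_j^3(x)\ge m_j$. For the second assertion, apply it with $s=b$ to $\frac2k(\sup_{\D_b}|\phi|)\Phi_j^3\pm\phi$.
\end{proof}

Applying the claim to $e\cdot\Phi_j''$ for unit vectors $e$, we see that $|\Phi_j''|\to0$ uniformly on $\Sigma_j$. So $\Theta_j=\Phi_j'/|\Phi_j'|$ is a smooth map to $\Sp^2$. By \eqref{c1} and claim \ref{maxp}, each point of $K$ is a regular value with exactly one preimage, which lies in $\D_R$. Thus $\Theta_j$ has degree $1$ modulo $2$, and it is onto.

\begin{cl}\label{energy}
We have $(\Theta_j)_*\mu_j\to2\,dA$ weakly, and
$$\int\Big(\df(\Theta_j)+\big|d|\Phi_j'|\big|^2+|d\Phi_j''|^2\Big)\to0.$$
\end{cl}

\begin{proof}
The masses of $\mu_j$ are bounded, since $\int\Phi_j^3\mu_j=0$ and $\Phi_j^3>k$ outside $\D_R$. We have
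\begin{equation}\label{split}
\mu_j=|\Phi_j'|^2|d\Theta_j|^2+\big|d|\Phi_j'|\big|^2+|d\Phi_j''|^2.
\end{equation}
Let $\nu$ be a weak limit of $(\Theta_j)_*\mu_j$. By \eqref{area}, the measure $\nu-2\,dA$ is nonnegative. By \eqref{c1}, it is supported in $\{x_3\ge k\}$. The integral of $x_3$ against it vanishes, so it is zero. In particular $\int\mu_j\to8\pi$. Since $\int|d\Theta_j|^2\ge8\pi+\int\df(\Theta_j)$, the second assertion follows from \eqref{split}.
\end{proof}

\begin{cl}\label{three}
For large $j$, $\Phi_j''\equiv0$.
\end{cl}

\begin{proof}
Otherwise, let $\phi_j$ be a nonzero component of $\Phi_j''$, rescaled so that $\sup_{\Sigma_j}|\phi_j|=1$. By claim \ref{maxp} and elliptic estimates, $\phi_j$ converges in $C^1(\overline{\D}_b)$ to some $\phi\not\equiv0$. Our normalization at the origin gives $\phi(0)=0$ and $d\phi(0)=0$.

Let $\psi\in C^\infty(\Sp^2)$, and let $\hat\psi$ be its $0$-homogeneous extension to $\mathbb R^3\setminus\{0\}$. As $\Delta\Phi_j'$ is parallel to $\Phi_j'$,
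$$\Delta(\psi\circ\Theta_j)=-\tr(\Phi_j')^*D^2\hat\psi=\tfrac12(\Delta_{\Sp^2}\psi)(\Theta_j)\,\mu_j+o(1)\quad\text{in }L^1.$$
The second equality uses claim \ref{energy}, and \eqref{tf} for the trace-free Hessian of $\psi$.

Let $\alpha$ be a weak limit of $(\Theta_j)_*(\phi_j\mu_j)$. Testing $\Delta\phi_j=\phi_j\mu_j$ against $\psi\circ\Theta_j$, we find $\int(\Delta_{\Sp^2}\psi-2\psi)\,d\alpha=0$. So $\alpha$ is a linear function times $dA$. On the interior of $K$, we also have $\alpha=2(\phi\circ\Psi^{-1})\,dA$. Hence $\phi=e\cdot\Psi$ for some $e\in\mathbb R^3$. Its $1$-jet at $0$ vanishes, so $e=0$, a contradiction.
\end{proof}

\subsection{Vanishing of the defect}

Now $\Phi_j=\Theta_j$ is harmonic with values in $\Sp^2$. The measure $\sigma_j=(\Phi_j)_*\mu_j-2\,dA$ is nonnegative, and its mass $\eps_j$ tends to $0$.

\begin{cl}
For large $j$, $\eps_j=0$.
\end{cl}

\begin{proof}
Suppose that $\eps_j>0$. From $\int x_3\,d\sigma_j=0$ we get $k\,\sigma_j(\Sp^2\setminus K)\le\sigma_j(K)$. So $\eps_j\le C\sigma_j(K)$. On $\D_R$, the defect of $\Phi_j$ is comparable to $|q_j|^2$, because $4|q_j|=|s_1^2-s_2^2|$ and $s_1+s_2$ is bounded above and below. Fix $b'\in(b,R)$. By \eqref{area} and its equality case on $K$,
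$$\int_{\D_R}|q_j|^2\le C\eps_j,\qquad\eps_j\le C\int_{\D_{b'}}|q_j|^2.$$
Thus $q_j/\sqrt{\eps_j}$ converges locally uniformly in $\D_R$ to a holomorphic function $q\not\equiv0$.

Let $s\in C_c^\infty(\D,\mathbb C)$, and consider the trace-free tensor $S=\re(s\,dy^2)$ on $\Sp^2$. The sphere has no nonzero holomorphic quadratic differential. Hence $S$ is the trace-free symmetric part of $\nabla Z$ for some smooth vector field $Z$ on $\Sp^2$. Since $\Phi_j$ is harmonic and $\int\operatorname{div}Z\,dA=0$,
\begin{equation}\label{stress}
0=\int\langle d\Phi_j,d(Z\circ\Phi_j)\rangle=\frac12\int\operatorname{div}Z\,d\sigma_j+\int\tr\Phi_j^*S.
\end{equation}
The first term on the right is $O(\eps_j)$. The second integrand is supported in $\D_b$, where $Y_j=\Psi^{-1}\circ\Phi_j$ tends to the identity in $C^1$. There
$$\tr\Phi_j^*S=4\re\big(s(Y_j)\,\partial_zY_j\,\partial_{\bar z}Y_j\big),\qquad q_j=\tfrac12\rho_0(Y_j)\,\partial_zY_j\,\overline{\partial_{\bar z}Y_j}.$$
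Dividing \eqref{stress} by $\sqrt{\eps_j}$ and passing to the limit gives $\re\int s\bar q/\rho_0=0$ for every $s$. So $q$ vanishes on $\D$, hence everywhere. This is a contradiction.
\end{proof}

By the area formula, $\eps_j=0$ means that $\Phi_j$ is weakly conformal and that almost every point has one preimage. A nonconstant weakly conformal harmonic map between closed surfaces is a branched covering. Hence $\Phi_j$ is a conformal diffeomorphism. This proves theorem \ref{t3}, except for its last assertion, which is treated in section \ref{s33}.

\section{The Schwarz lemma for maximal metrics}\label{s3}

\subsection{Two classical inequalities}

The first is Bandle's mean value inequality (\cite{Ba}; see also \cite{Su}). If $\rho$ is smooth and positive near $\overline{\D}_s$, and $\Delta\log\rho\le\rho$, then
\begin{equation}\label{bandle}
\int_{\D_s}\rho\ge8\pi\,\frac{\rho(0)s^2}{8+\rho(0)s^2}.
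\end{equation}
It applies to the energy density of any harmonic map into a sphere. Indeed, \eqref{bochner} and the convexity of $t\mapsto\log(e^t+\eps)$ show that $\rho+\eps$ satisfies the hypothesis, and we let $\eps\to0$.

The second is Hersch's inequality for measures. We call a measure on $\mathbb C\cup\{\infty\}=\Sp^2$ \emph{round} if it is a M\"obius image of $2\,dA$, that is, if its density is $8t^2(t^2+|y-y_0|^2)^{-2}$ for some $t>0$ and $y_0\in\mathbb C$.

\begin{cl}\label{hersch}
Let $\nu$ be a finite positive measure on $\Sp^2$, not supported at one point, which satisfies \eqref{poinc} for smooth functions. Then its mass is at most $8\pi$, with equality only if $\nu$ is round.
\end{cl}

\begin{proof}
Points have zero capacity, so \eqref{poinc} excludes atoms. After a M\"obius transformation, $\int x\,d\nu=0$ \cite{He}. Summing \eqref{poinc} over the three coordinates gives the bound. In case of equality, each $x_i$ achieves equality in \eqref{poinc}, so $2x_i\,dA=x_i\nu$. Multiplying by $x_i$ and summing gives $\nu=2\,dA$.
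\end{proof}

We shall use the following consequence. Let $\rho\ge0$ be continuous on $\mathbb C$ with $\int\rho\ge8\pi$, and assume that $Q_\rho$ is negative definite on no $2$-plane of $C_c^\infty(\mathbb C\setminus\{0\})$. Then $\rho$ is round. Indeed, since points have zero capacity, $\rho\mathbf 1_{\D_s}$ satisfies \eqref{poinc} on $\Sp^2$ for every $s$. So $\int\rho\le8\pi$, and $\rho$ satisfies \eqref{poinc} as well.

\subsection{Proof of the estimates}

Let $\rho$ be the density $\mu=|d\Phi|^2$ in a chart $\zeta$ of the disc $D$. Any point of $D$ can be taken as the centre, and $g_D=4|d\zeta|^2$ there. So \eqref{schwarz} means that $\rho(0)\le4C$ in every chart.

\begin{proof}[Proof of \emph{(i)}]
Suppose that $\rho_j(0)\to\infty$ along a sequence of extremal metrics on surfaces other than the sphere. Let $z_j$ maximize $(\frac12-|z|)^2\rho_j(z)$ on $\overline{\D}_{1/2}$, and put $d_j=\frac12-|z_j|$. Then $d_j^2\rho_j(z_j)\to\infty$, and $\rho_j\le4\rho_j(z_j)$ within distance $d_j/2$ of $z_j$.

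After an affine change of chart, $\rho_j(0)=1$ and $\rho_j\le4$ on discs exhausting $\mathbb C$. A subsequence converges smoothly on compact sets to some $\rho$. By \eqref{bandle}, $\int\rho\ge8\pi$. The index condition passes to the limit for compactly supported functions. So $\rho$ is round. Theorem \ref{t3}, applied to a large disc, shows that $\Sigma_j$ is a sphere for large $j$, a contradiction.
\end{proof}

The corollary follows by applying (i) to the ball of radius $\min(1,i(x))$ about $x$ and using the first local fact of section \ref{s2}.

\begin{proof}[Proof of the estimate in \emph{(ii)}]
Suppose that it fails. By (i), there are maximal metrics on surfaces $\Sigma_j$ other than the sphere, and charts, such that $\int\mu_j=\Lambda_1\to8\pi$ and $\rho_j\to\rho$ smoothly on compact subsets of $\D$, with $\rho(0)>32$.

Let $h_j$ be the functions \eqref{h}. By \eqref{main1}, the corresponding numbers $\beta_j$ tend to $0$. By claim \ref{pole}, $h_j$ converges locally on $\{|w|>1\}$ to a harmonic function $f=w+O(1/w)$. It is holomorphic near $\infty$, hence everywhere. Since $\tau_j(\mathbb C)\to0$, we have $f_*|df|^2\le2\,dy$. As $f$ is open, it is therefore injective. By a classical consequence of Bieberbach's theorem \cite[Chapter 1]{Po}, the set omitted by such a function lies in $\{|y|\le2\}$. In particular $\limsup_{|w|\to1}|f|\le2$.

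Let $\nu$ be a weak limit of $(h_j)_*\mu_j$ on the Riemann sphere. It has mass $8\pi$. For each $s>2$, the maximum principle shows that $\{|h_j|>s\}$ stays in a fixed compact subset of the chart for large $j$. Hence $\nu=f_*\rho$ on $\Omega=\{|y|>2\}\cup\{\infty\}$. In particular, $\nu$ is not supported at one point.

By \eqref{excess} with $r=1$, the energy of $F_j=\Psi\circ h_j$ tends to $8\pi$. So \eqref{tf} and \eqref{area} give $\int|d(\psi\circ F_j)|^2\to\int|d\psi|^2$ for every $\psi\in C^\infty(\Sp^2)$. Thus $\nu$ inherits \eqref{poinc} from $\mu_j$. By claim \ref{hersch} it is round, with parameters $t$ and $y_0$.

Comparing densities at $\zeta=0$ gives $8t^2=\rho(0)$, so $t>2$. Therefore
$$\nu(\{|y|\le2\})\le8\pi\,\frac{4}{4+t^2}<4\pi.$$
So $\Omega$ is a cap larger than a hemisphere for the round metric of area $\nu/2$. The map $f^{-1}$ embeds it conformally in $\Sigma_j$, and the pull-back of $\mu_j$ converges locally uniformly to $\nu$. Theorem \ref{t3}, applied to a slightly smaller cap, gives a contradiction.
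\end{proof}

\begin{proof}[Proof of \emph{(iii)}]
Suppose that $\rho(0)\ge8\kappa^2$, where $\kappa^2=1+\eta/2$. We bound $\int\mu$ in terms of $\eta$. Fix $1/\kappa<a<b<1$. For the round density $\rho_\kappa=8\kappa^2(1+\kappa^2|z|^2)^{-2}$, the cap $\D_a$ is larger than a hemisphere. Its first Dirichlet eigenfunction $f$ is positive, radially decreasing, and satisfies $Q_{\rho_\kappa}(f)<0$. By \eqref{bandle}, $\int_{\D_s}\rho\ge\int_{\D_s}\rho_\kappa$ for all $s<1$. Hence $Q_\mu(f)<0$.

So $Q_\mu\ge0$ on functions vanishing on $\D_a$. A logarithmic cutoff gives $\mu(\Sigma\setminus\D_b)\le2\pi/\log(b/a)$. Finally, (i) bounds $\mu(\D_b)$ in terms of $b$.
\end{proof}

\subsection{Optimality}\label{s33}

Consider the tori $\mathbb R^2/(L\mathbb Z\times2\pi\mathbb Z)$ as $L\to\infty$. Their first conformal eigenvalues tend to $8\pi$ \cite{Gi}. Let $\Phi_L$ be the harmonic map of a maximal metric, and let $\rho_L=|d\Phi_L|^2$ in flat coordinates. By (i), $\rho_L$ is uniformly bounded.

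Moreover, $\max\rho_L$ stays away from $0$. Otherwise, cut the torus into six consecutive cylinders of equal mass. Their lengths would tend to infinity, and two trapezoidal functions as in section \ref{s14} would contradict the index condition.

The dimension of the target may be assumed bounded, by Cheng's multiplicity bound \cite{Ch}. After translations, a subsequence of $\Phi_L$ converges locally smoothly to a nonconstant harmonic map of finite energy on $\mathbb R\times\Sp^1=\mathbb C\setminus\{0\}$. It extends smoothly to $\Sp^2$ by the removable singularity theorem \cite{SU}. Its energy is at least $8\pi$ by \eqref{bandle}. So its energy density $\rho$ is round, by the consequence of claim \ref{hersch}.

The metric $\frac12\rho\,(dx^2+dy^2)$ on the cylinder is thus that of a twice punctured unit sphere. It contains closed caps of every radius $\theta<\pi/2$. This proves the last assertion of theorem \ref{t3}.

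The circles $\{x\}\times\Sp^1$ are round circles which sweep out this sphere, so one of them has length $2\pi$. Hence $\rho\ge2$ at some point. The $L\times2\pi$ rectangle centred at that point is a disc $D$ in the torus. At its centre, $g_D$ tends to $\frac14(dx^2+dy^2)$, the value for a strip of width $2\pi$. So no constant smaller than $8$ is possible in (ii), nor in (i). This completes the proof of theorem \ref{t2}.

\begin{thebibliography}{99}

\bibitem{Ba} C. Bandle, Mean value theorems for functions satisfying the inequality $\Delta u+Ke^u\ge0$, \emph{Arch. Rational Mech. Anal.} 51 (1973).

\bibitem{Bu} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

\bibitem{BS} P. Buser, P. Sarnak, On the period matrix of a Riemann surface of large genus, \emph{Invent. Math.} 117 (1994).

\bibitem{CLMP} E. Caglioti, P.-L. Lions, C. Marchioro, M. Pulvirenti, A special class of stationary flows for two-dimensional Euler equations: a statistical mechanics description, \emph{Comm. Math. Phys.} 143 (1992).

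\bibitem{Ch} S.-Y. Cheng, Eigenfunctions and nodal sets, \emph{Comment. Math. Helv.} 51 (1976).

\bibitem{Gi} A. Girouard, Fundamental tone, concentration of density, and conformal degeneration on surfaces, \emph{Canad. J. Math.} 61 (2009).

\bibitem{He} J. Hersch, Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes, \emph{C. R. Acad. Sci. Paris} 270 (1970).

\bibitem{HT} J.-M. Hwang, W.-K. To, Injectivity radius and gonality of a compact Riemann surface, \emph{Amer. J. Math.} 134 (2012).

\bibitem{Ka} F. Kang, An upper bound for the second conformal eigenvalue on 2-tori, arXiv:2612.02700.

\bibitem{KM} M. Karpukhin, V. Medvedev, On the Friedlander--Nadirashvili invariants of surfaces, arXiv:1901.09443.

\bibitem{KNPP} M. Karpukhin, N. Nadirashvili, A. Penskoi, I. Polterovich, Conformally maximal metrics for Laplace eigenvalues on surfaces, arXiv:2003.02871.

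\bibitem{KNPS} M. Karpukhin, M. Nahon, I. Polterovich, D. Stern, Stability of isoperimetric inequalities for Laplace eigenvalues on surfaces, \emph{J. Differential Geom.} 129 (2025).

\bibitem{KPS} M. Karpukhin, R. Petrides, D. Stern, Existence of metrics maximizing the first Laplace eigenvalue on closed surfaces, arXiv:2505.05293.

\bibitem{KS} M. Karpukhin, D. Stern, Min-max harmonic maps and a new characterization of conformal eigenvalues, \emph{J. Eur. Math. Soc.} 26 (2024).

\bibitem{Ko} G. Kokarev, On the concentration-compactness phenomenon for the first Schr\"odinger eigenvalue, \emph{Calc. Var. Partial Differential Equations} 38 (2010).

\bibitem{MRS} A. Malchiodi, M. Rupflin, B. Sharp, \L ojasiewicz inequalities near simple bubble trees, \emph{Amer. J. Math.} 146 (2024).

\bibitem{Mo} E. Morozov, Rotationally symmetric critical metrics for Laplace eigenvalues on tori in a conformal class, arXiv:2601.19196.

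\bibitem{NS} N. Nadirashvili, Y. Sire, Conformal spectrum and harmonic maps, \emph{Mosc. Math. J.} 15 (2015).

\bibitem{Ok} K. Okikiolu, A negative mass theorem for surfaces of positive genus, \emph{Comm. Math. Phys.} 290 (2009).

\bibitem{P1} R. Petrides, Existence and regularity of maximal metrics for the first Laplace eigenvalue on surfaces, \emph{Geom. Funct. Anal.} 24 (2014).

\bibitem{P2} R. Petrides, Geometric spectral optimization on surfaces, arXiv:2410.13347.

\bibitem{Po} Ch. Pommerenke, \emph{Univalent functions}, Vandenhoeck \& Ruprecht, 1975.

\bibitem{Ru} M. Rupflin, \L ojasiewicz inequalities for almost harmonic maps near simple bubble trees, arXiv:2101.05527.

\bibitem{SU} J. Sacks, K. Uhlenbeck, The existence of minimal immersions of 2-spheres, \emph{Ann. of Math.} 113 (1981).

\bibitem{Su} T. Suzuki, Global analysis for a two-dimensional elliptic eigenvalue problem with the exponential nonlinearity, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 9 (1992).

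\bibitem{Sy} \emph{Symmetry and rigidity of first eigenspaces}, arXiv:2612.09604.

\bibitem{Vi} D. Vinokurov, Eigenvalue optimization via a first-variation formula, arXiv:2606.31869.

\bibitem{YY} P. Yang, S.-T. Yau, Eigenvalues of the Laplacian of compact Riemann surfaces and minimal submanifolds, \emph{Ann. Scuola Norm. Sup. Pisa} 7 (1980).

\end{thebibliography}

\end{document}
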